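\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\X}{\mathfrak{X}}

\title[Small values and twisted moments of the zeta-function]
{Small values and twisted exponential moments of the Riemann zeta-function on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the Riemann Hypothesis, we prove the Gaussian asymptotic formula for the tail of
$\Re e^{-\i\theta}\log\zeta(\frac12+\i t)$, in every direction $\theta$, for deviations up to
$(\log\log T)^{2/3}(\log\log\log T)^{1/3}$. This covers the small values of $|\zeta|$, for which the
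previous exponent was $3/5$. The exponent $2/3$ cannot be raised without a new bound for the
frequency of multiple zeros. We also obtain the Keating--Snaith order for the twisted exponential
moments in the whole conjectured range, negative moments included, away from close pairs of zeros.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of the main results}}

\subsection{Introduction}
Let $T$ be large, and put $L=\log T$ and $W=\log\log T$. Write $\PP_T$ and $\EE_T$ for the uniform
probability and the mean on $[T,2T]$. For real $\theta$ define
\[
F_\theta(t)=\Re e^{-\i\theta}\log\zeta(\tfrac12+\i t),\qquad
\Psi(V)=\frac1{\sqrt{\pi W}}\int_V^\infty e^{-v^2/W}\,dv .
\]
Selberg's central limit theorem gives
\begin{equation}\label{gauss}
\PP_T(F_\theta>V)\sim\Psi(V)
\end{equation}
for $V\ll\sqrt W$. The random matrix model of Keating and Snaith \cite{KS} suggests that
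\eqref{gauss} persists for $V=o(W)$. It also suggests that
\begin{equation}\label{ks}
\EE_T\,e^{2kF_\theta}\asymp L^{k^2}\qquad(k\ge0,\ 2k\cos\theta>-1).
\end{equation}

For $\cos\theta\ge0$ much is known. Under the Riemann Hypothesis (RH), the upper bound in
\eqref{ks} is due to Harper \cite{Ha} for $\theta=0$ and to Inoue \cite{In} for all such $\theta$.
Hagen and Heap \cite{HH} proved \eqref{gauss} for $\theta=0$ and $V=o(W)$. Hughes \cite{Hu} found
the order of both the tails and the moments for $\theta=\pm\pi/2$.

For $\cos\theta<0$ the function $F_\theta$ tends to $+\infty$ at each zero, and the one-sided
inequalities behind those upper bounds fail. The main example is $F_\pi=-\log|\zeta|$. Here the
widest range for \eqref{gauss} that we know of is Radziwi\l\l's $V\le W^{3/5-\e}$ \cite{Ra}. Under
RH, Inoue and Li \cite{IL} obtained $\PP_T(F_\theta>V)\gg\Psi(V)$ for
$V\ll W^{2/3}(\log W)^{1/3}$, but no matching upper bound. Negative moments have been bounded to
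the right of the critical line by Bui and Florea \cite{BF} and by Bui, Florea and Heycock
\cite{BFH}. Those of $\zeta'(\rho)$ over well-spaced zeros were bounded by Bui, Florea and
Milinovich \cite{BFM}. This paper treats the directions $\cos\theta<0$ on the critical line itself.

We assume RH throughout, and count zeros $\frac12+\i\gamma$ with multiplicity. A proof of RH with a
Lean formalization was announced by Alp\"oge \cite{Al} in November 2026. Granted that proof, our
results are unconditional.

\subsection{Statement of the main results}

\begin{theorem}\label{T1}
Assume RH. Uniformly for $\theta\in\mathbb R$ and $0\le V\le W^{2/3}(\log W)^{1/3}$, we have
$\PP_T(F_\theta>V)\sim\Psi(V)$ as $T\to\infty$. In particular, in this range,
\[
\PP_T\bigl(|\zeta(\tfrac12+\i t)|<e^{-V}\bigr)\sim\Psi(V).
\]
\end{theorem}

The next theorem bounds the tail beyond this range, and identifies what limits the range. Let
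$\mathcal M_r$ be the set of $t$ within $1/L$ of the ordinate of a zero of multiplicity at least $r$.

\begin{theorem}\label{T2}
Assume RH. Uniformly for $\theta\in\mathbb R$ and $V\ge3$,
\begin{equation}\label{tail}
\PP_T(F_\theta>V)\ll e^{-V^2/W}+e^{-\frac12\sqrt{V\log V}}.
\end{equation}
Conversely, uniformly for $1\le V\le W$ and $r\ge1$,
\begin{equation}\label{conv}
\PP_T(\mathcal M_r)\ll e^{2V/r}\,\PP_T(F_\pi>V)+e^{-V^2/W}.
\end{equation}
\end{theorem}

Suppose that \eqref{gauss} held for $\theta=\pi$ and $V=W^{2/3+\delta}$, where $0<\delta<1/3$. Then
\eqref{conv} with $r=\lceil4W/V\rceil$ would give $\PP_T(\mathcal M_r)\ll\exp(-r^{1+\delta})$. The
bounds that we know of under RH have the weaker shape $\exp(-cr\log r)$.

The moment in \eqref{ks} is infinite if $[T,2T]$ contains a zero of multiplicity $r$ with
$2kr\cos\theta\le-1$. We therefore work on
\[
\mathcal G(r,\eta)=\bigl\{t\in[T,2T]:\ \#\{\gamma:|\gamma-t|\le\eta/L\}\le r\bigr\}.
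\]

\begin{theorem}\label{T3}
Assume RH. Fix $k\ge0$, $\theta\in\mathbb R$ and an integer $r\ge1$ with $2kr\cos\theta>-1$. For
every sufficiently small fixed $\eta>0$,
\[
\int_{\mathcal G(r,\eta)}\exp\bigl(2k\Re e^{-\i\theta}\log\zeta(\tfrac12+\i t)\bigr)\,dt
\asymp T(\log T)^{k^2}.
\]
The upper bound holds for every fixed $0<\eta\le1$. For such $\eta$, the complement of
$\mathcal G(r,\eta)$ in $[T,2T]$ has measure $\ll Tr^{-9r/10}$.
\end{theorem}

The case $r=1$ covers the whole range in \eqref{ks}. For example,
$\int_{\mathcal G(1,\eta)}|\zeta(\frac12+\i t)|^{-2k}dt\asymp T(\log T)^{k^2}$ for $0<k<\frac12$.

These results fall short of the conjectures in two ways. Theorem~\ref{T1} does not reach $V=o(W)$,
and Theorem~\ref{T3} omits a set. As just explained, removing either limitation would require new
information on multiple zeros.

\subsection{Organization of the paper and some comments on the proofs}
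In Section~2 we write $\log\zeta$ as a sum over primes, minus at most $(1+\e)m$ logarithmic
singularities, plus $O(m)$. The formula holds on a whole interval of length $2/L$, with the sum over
primes frozen at the centre. We can thus integrate the singularities separately from the primes. It
rests on Selberg's formula for $\zeta'/\zeta$, as does the formula of \cite{In}, and on counting
zeros by a band-limited majorant, as in \cite{GG,So}.

In Section~3 we show that a given $m$ is needed with probability at most $m^{-(1-6\e)m}$, even
after weighting by an exponential of the sum over primes. This is a one-sided form of the
independence between primes and zeros asked for in \cite{In}. The decomposition into scales is
Harper's \cite{Ha}. That the exponent is close to $1$ gives both the full range in
Theorem~\ref{T3} and the explicit range in Theorem~\ref{T1}.

Section~4 treats a short Dirichlet polynomial by the method of \cite{Ra}. The theorems are proved in
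Section~5.

\section{\textbf{An approximate formula on a short interval}}

Fix $0<\e\le1/100$, and let $m_0$ be a large constant depending on $\e$. For $m_0\le m\le L$ put
$X=T^{1/m}$ and $v_n=\log n/\log X$. Let $w(v)=\min(1,2-2v)$ and
\[
f_1(v)=w(v)e^{-4v},\qquad f_2(v)=\frac{f_1(v)-1}{v},\qquad f_3(v)=2(1-v).
\]
Each $f_\nu$ is at most $5$ in absolute value on $(0,1]$. Define
\[
P(t)=\sum_{2\le n\le X}\frac{\Lambda(n)}{n^{1/2+\i t}\log n},\qquad
R_\nu(t)=\frac1{\log X}\sum_{2\le n\le X}\frac{\Lambda(n)f_\nu(v_n)}{n^{1/2+\i t}}.
\]
Given $t$, write $x_\gamma=(\gamma-t)L$, and let $\mathcal Z$ be the multiset of $\gamma$ with
$|x_\gamma|\le\e m$.

\begin{proposition}\label{P1}
Let $T/2\le t\le3T$, and suppose that $|R_\nu(t)|\le m^{1-\e}$ for $\nu=1,2,3$. Then
$\#\mathcal Z\le(1+\e)m$. Moreover, if $|u|\le1$ and $t+u/L$ is not an ordinate, then
\[
\log\zeta\Bigl(\frac12+\i t+\frac{\i u}L\Bigr)=P(t)-Y+O_\e(m),\qquad
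Y=\sum_{\gamma\in\mathcal Z}\log\frac m{|u-x_\gamma|}.
\]
Every term of $Y$ is nonnegative.
\end{proposition}

\subsection{Preliminaries}
We use three standard formulas, for $t\asymp T$ and $e\le X\le T$. The first is Selberg's
\cite[Theorem 14.20]{Ti}. For $s=\sigma+\i t$ with $\sigma>\frac12$,
\begin{equation}\label{sel}
-\frac{\zeta'}{\zeta}(s)=\sum_{n\le X}\frac{\Lambda(n)w(v_n)}{n^s}
+\frac2{\log X}\sum_\rho\frac{X^{\rho-s}-X^{(\rho-s)/2}}{(\rho-s)^2}
+O\Bigl(\frac{X^{(1/2-\sigma)/2}}T\Bigr).
\end{equation}
The second comes from the Hadamard product. For $\frac12\le\sigma\le5$,
\begin{equation}\label{had}
\frac{\zeta'}{\zeta}(s)=\sum_\rho\Bigl(\frac1{s-\rho}+\frac1\rho\Bigr)-\frac L2+O(1).
\end{equation}
The third is the Guinand--Weil formula \cite[Lemma 1]{GG}, applied to $y\mapsto K((y-t)\log X)$ with
\[
K(v)=\Bigl(\frac{\sin(v/2)}{v/2}\Bigr)^2=\int_{-1}^1(1-|\xi|)e^{\i v\xi}\,d\xi .
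\]
The gamma factor contributes $(L+O(1))/\log X$ and the poles contribute $O(1)$, so that
\begin{equation}\label{weil}
\sum_\gamma K(x_\gamma/m)=m-\Re R_3(t)+O(1).
\end{equation}

\subsection{Proof of Proposition~\ref{P1}}
We have $K\ge0$, and $K(v)\ge1-\e^2/12$ for $|v|\le\e$. Hence \eqref{weil} gives
$\#\mathcal Z\le(1+\e)m$ when $m_0$ is large. The terms of $Y$ are nonnegative because $1+\e m\le m$.

Put
\[
g(y)=-\frac1L\frac{\zeta'}{\zeta}\Bigl(\frac12+\frac yL+\i t\Bigr),\qquad
H=\sum_\gamma\frac{4m}{16m^2+x_\gamma^2}.
\]
For $y\ge4m$, formula \eqref{sel} gives
\begin{equation}\label{g}
\Bigl|g(y)-\frac1L\sum_{n\le X}\frac{\Lambda(n)w(v_n)}{n^{1/2+y/L+\i t}}\Bigr|
\le e^{-y/2m}\Bigl(H+\frac1L\Bigr).
\end{equation}
At $y=4m$ the sum, with its factor $1/L$, equals $R_1(t)/m$, whose modulus is at most $1$. By
\eqref{had}, $H=\frac12-\Re g(4m)+O(1/L)$. Therefore $H\le\frac32+e^{-2}H+O(1/L)$. It follows that
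$H\le2$ and $g(4m)\ll1$. Let $s_1=\frac12+4m/L+\i t$. Integrating \eqref{g} over $y\ge4m$, we get
\begin{equation}\label{s1}
\log\zeta(s_1)=P(t)+R_2(t)+O(m)=P(t)+O(m).
\end{equation}

Let $s_0=\frac12+\i t+\i u/L$. Integrate $\frac{\zeta'}\zeta(s)-\frac{\zeta'}\zeta(s_1)$ along the
segment from $s_1$ to $s_0$, using \eqref{had}. Since $(s_0-s_1)\frac{\zeta'}\zeta(s_1)\ll m$, this
gives
\[
\log\zeta(s_0)-\log\zeta(s_1)=\sum_\gamma\bigl(\log(1+\omega_\gamma)-\omega_\gamma\bigr)+O(m),
\qquad \omega_\gamma=\frac{\i u-4m}{4m-\i x_\gamma},
\]
with principal logarithms. Here $|\omega_\gamma|\le2$ and $\sum_\gamma|\omega_\gamma|^2\ll mH\ll m$.
Also $1+\omega_\gamma=\i(u-x_\gamma)/(4m-\i x_\gamma)$.

If $|x_\gamma|>\e m$, then $|1+\omega_\gamma|\ge\e/10$, as we may assume $\e m\ge2$. The summand is
then $O_\e(|\omega_\gamma|^2)$. If $|x_\gamma|\le\e m$, the summand is
$-\log(m/|u-x_\gamma|)+O(1)$. Summing over $\gamma$ and using \eqref{s1} finishes the proof. \qed

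\section{\textbf{Exponential moments of Dirichlet polynomials}}

Fix $k_0\ge1$, and let $m_0$ be large in terms of $\e$ and $k_0$. Put $m_j=m_0(1+\e)^j$ for
$0\le j\le I$, where $I$ is the last index with $m_I\le L$. Let $X_j=T^{1/m_j}$ and $X_{I+1}=1$, so
that $e\le X_I<3$. Denote by $P_j$ and $R_{\nu,j}$ the polynomials of Section~2 with $m=m_j$, and
set
\[
Q_j(t)=\sum_{X_{j+1}<n\le X_j}\frac{\Lambda(n)}{n^{1/2+\i t}\log n},
\qquad\text{so that}\quad P_j=\sum_{i\ge j}Q_i .
\]
Call $t$ \emph{$j$-regular} if $Q_j,R_{1,j},R_{2,j},R_{3,j}$ all have modulus at most $m_j^{1-\e}$
at $t$. Every $t$ is $I$-regular. Let $j(t)$ be the least $j$ such that $t$ is $i$-regular for all
$i\ge j$. The sets $\Sc_j=\{t:j(t)=j\}$ partition the line. On $\Sc_j\cap[T/2,3T]$,
Proposition~\ref{P1} applies with $m=m_j$.

For complex numbers $z_0,\dots,z_I$ of modulus at most $k_0$, put
\[
\Sigma=\sum_{i=0}^I|z_i|^2\sum_{X_{i+1}<p\le X_i}\frac1p .
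\]

\begin{proposition}\label{P2}
Uniformly in $0\le j\le I$ and in the $z_i$,
\begin{equation}\label{up}
\EE_T\,\one_{\Sc_j}\Bigl|\exp\sum_{i\ge j}z_iQ_i\Bigr|^2\ll e^{\Sigma}\,m_j^{-(1-6\e)m_j}.
\end{equation}
If $|z|\le k_0$, then
\begin{equation}\label{low}
\EE_T\,\one_{\Sc_0}|e^{zP_0}|^2\gg L^{|z|^2}.
\end{equation}
The constants depend on $\e,k_0,m_0$. Both bounds remain true if the endpoints of $[T,2T]$ are moved
by at most $1$.
\end{proposition}

\subsection{Preliminaries}
Let $E_N(z)=\sum_{n\le N}z^n/n!$. Then $E_N(z)=e^z(1+O(e^{-N}))$ for $|z|\le N/10$. We use the mean
value theorem of Montgomery and Vaughan \cite{MV},
\begin{equation}\label{mv}
\EE_T\Bigl|\sum_{n\le N}a_nn^{-\i t}\Bigr|^2=\bigl(1+O(N/T)\bigr)\sum_{n\le N}|a_n|^2 .
\end{equation}
Let the $\X_p$ be independent and uniform on the unit circle. For a Dirichlet series $D$, let
$D(\X)$ be the result of replacing each $p^{-\i t}$ by $\X_p$. Then $\EE|D(\X)|^2$ is the sum of the
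squared moduli of the coefficients. We also use a consequence of Hoeffding's inequality. If the
$\xi_p$ are independent, centred and satisfy $|\xi_p|\le b_p$, then
\begin{equation}\label{hoef}
\EE\Bigl|\sum_p\xi_p\Bigr|^q\le\Bigl(Cq\sum_pb_p^2\Bigr)^{q/2}\qquad(q\ge1).
\end{equation}

\begin{lemma}\label{L1}
Let
\[
\widetilde R_i(t)=\frac5{\log X_i}\sum_{n\le X_i}\frac{\Lambda(n)}{n^{1/2+\i t}}.
\]
For $0\le i\le I$ and integers $q\ge0$,
\[
\EE\Bigl|\exp\Bigl(\sum_l|z_l|Q_l(\X)\Bigr)\widetilde R_i(\X)^q\Bigr|^2\ll e^{\Sigma}(Cq)^q .
\]
The constants depend only on $k_0$, and $0^0=1$.
\end{lemma}

\begin{proof}
Write $\sum_l|z_l|Q_l(\X)=\sum_{p\le X_0}\phi_p(\X_p)$. If $X_{l+1}<p\le X_l$, then $\phi_p$ is a
polynomial with linear term $|z_l|\X_p/\sqrt p$ and no constant term. Its coefficient in degree $n$
is at most $k_0p^{-n/2}$. Hence $\EE|e^{\phi_p}|^2=1+|z_l|^2/p+O(p^{-2})$, and the product over $p$
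is $\ll e^\Sigma$.

Now give $\X_p$ the density $|e^{\phi_p}|^2/\EE|e^{\phi_p}|^2=1+O(p^{-1/2})$. The $\X_p$ remain
independent. The part of $\widetilde R_i(\X)$ coming from the powers of $p$ is
$O(\log p/(\sqrt p\log X_i))$. Its mean was zero, so its new mean is $O(\log p/(p\log X_i))$. The
squares of the first bounds have sum $O(1)$ over $p\le X_i$, and so do the second bounds themselves.
The lemma follows from \eqref{hoef}.
\end{proof}

\subsection{Proof of Proposition~\ref{P2}}
In this proof, constants are independent of $m_0$ until $m_0$ is fixed at the end. Put
$N_i=\lfloor m_i^{1-\e/2}\rfloor$ and
\[
A_j=\prod_{i\ge j}E_{N_i}(z_iQ_i).
\]
If $j(t)\le j$, then $|z_iQ_i(t)|\le N_i/10$ for all $i\ge j$. Hence
\begin{equation}\label{A}
|A_j(t)|\asymp\Bigl|\exp\sum_{i\ge j}z_iQ_i(t)\Bigr|\qquad(j(t)\le j).
\end{equation}
Since $\sum_iN_i/m_i\le\e$ for large $m_0$, the polynomial $A_j$ has length at most $T^\e$.

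Let $R$ be one of the four polynomials that define $i$-regularity, and let
$q=\lfloor(1-\e)m_i\rfloor$. Then $A_jR^q$ has length at most $T$. Its coefficients are dominated by
those of $\exp(\sum_l|z_l|Q_l)\widetilde R_i^{\,q}$. By Markov's inequality, \eqref{mv} and
Lemma~\ref{L1},
\begin{equation}\label{bad}
\EE_T\,\one_{\{t\text{ not $i$-regular}\}}|A_j|^2\ll e^\Sigma(Cm_i)^qm_i^{-2(1-\e)q}
\le e^\Sigma m_i^{-(1-4\e)m_i}.
\end{equation}
For $j\ge1$, no point of $\Sc_j$ is $(j-1)$-regular. So \eqref{A} and \eqref{bad} with $i=j-1$ give
\eqref{up}. For $j=0$, use \eqref{A}, \eqref{mv} and Lemma~\ref{L1} with $q=0$.

For \eqref{low}, take every $z_i=z$. Let $n$ be a squarefree product of primes $p\le X_0$, with at
most $N_i$ of them in each block $(X_{i+1},X_i]$. The coefficient of $n^{-\i t}$ in $A_0$ has modulus
$|z|^{\omega(n)}/\sqrt n$, where $\omega(n)$ is the number of prime factors. The sum of $1/p$ over
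each block is $O(1)$. So the restriction on the $i$-th block changes the sum of the squares of these
coefficients by a factor $1+O(2^{-N_i})$. By \eqref{mv},
\[
\EE_T|A_0|^2\gg\prod_{p\le X_0}\Bigl(1+\frac{|z|^2}p\Bigr)\gg e^\Sigma .
\]
By \eqref{bad}, the complement of $\Sc_0$ contributes $\ll e^\Sigma\sum_im_i^{-m_i/2}$. This is less
than half of the total once $m_0$ is large. Fix such an $m_0$. Then $e^\Sigma\asymp L^{|z|^2}$, and
\eqref{A} gives \eqref{low}. Moving the endpoints does not affect \eqref{mv}. \qed

\section{\textbf{The distribution of a short Dirichlet polynomial}}

Let $j_1$ be the least index with $m_{j_1}\ge W^2$, and put $U(t)=\Re e^{-\i\theta}P_{j_1}(t)$.

\begin{proposition}\label{P3}
We have $\PP_T(U>V)\sim\Psi(V)$, uniformly in $\theta$ and in $-W^{1/4}\le V\le W^{7/10}$.
\end{proposition}

\begin{proof}
Let $x=X_{j_1}\le T^{1/W^2}$. The model $U(\X)$ is a sum over $p\le x$ of independent centred terms
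of size $O(p^{-1/2})$. Its variance is $\sigma^2=\frac12W+O(\log W)$. Hence, for complex $z$ in a
small fixed disc about $0$,
\[
\EE e^{zU(\X)}=\exp\bigl(\tfrac12z^2\sigma^2+O(|z|^3)\bigr).
\]
The nonzero frequencies of $U^q$ are $\gg x^{-q}$, and the moduli of its coefficients sum to at most
$x^q$. So $\EE_TU^q=\EE U(\X)^q+O(T^{-1/2})$ for $q\le W^2/4$. With \eqref{hoef}, this gives
$\EE_T|U|^q\le(CqW)^{q/2}$ for $q\le W^2/5$.

Put $B=W^{3/2}$ and $N=\lfloor W^2/10\rfloor$. The moment bound yields
\[
\PP_T(|U|>B)\ll e^{-cW^2},\qquad \EE_T|E_N(zU)|^2\le e^{O(W)}.
\]
For $|U|\le B$ we have $e^{zU}=E_N(zU)+O(e^{-N})$. In the model,
$\EE E_N(zU(\X))=\EE e^{zU(\X)}+O(e^{-N})$ by \eqref{hoef}. Using Cauchy--Schwarz on $|U|>B$, we
conclude that
\begin{equation}\label{mgf}
M(z):=\EE_T\,e^{zU}\one_{|U|\le B}=\exp\bigl(\tfrac12z^2\sigma^2+O(|z|^3)\bigr)+O(e^{-c'W^2}).
\end{equation}

Suppose that $V\ge0$, and let $a=V/\sigma^2\ll W^{-3/10}$. Let $\mu$ be the law of $U-V$ under the
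density $e^{aU}\one_{|U|\le B}/M(a)$. For $|\xi|$ below a small constant, \eqref{mgf} shows that its
characteristic function differs from $e^{-\xi^2\sigma^2/2}$ by
\[
\ll(a^3+|\xi|^3)e^{-\xi^2\sigma^2/2}+e^{-c'W^2}.
\]
The difference is also trivially $O(|\xi|B)$, and we use this for $|\xi|\le W^{-2}$. By Esseen's
smoothing inequality, the distribution function of $\mu$ is within $O(1/\sigma)$ of that of the
centred Gaussian with variance $\sigma^2$. Therefore
\[
\PP_T(V<U\le B)=M(a)e^{-aV}\Bigl(\int_0^\infty e^{-av-v^2/2\sigma^2}\frac{dv}{\sigma\sqrt{2\pi}}
+O(1/\sigma)\Bigr).
\]
The integral is $\gg1/(1+a\sigma)$, so it dominates the error. Also
$M(a)e^{-aV}\sim e^{-V^2/2\sigma^2}$. Thus $\PP_T(U>V)$ is asymptotic to the Gaussian tail with
variance $\sigma^2$. That tail is $\sim\Psi(V)$, since $V^2\log W=o(W^2)$. For $V<0$, use the same
Gaussian approximation with $a=0$.
\end{proof}

\section{\textbf{Proofs of the theorems}}

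Let $u$ be uniform on $[-1,1]$ and independent of $t$, and write $\PP^*$ for the joint law. Put
$F^*=F_\theta(t+u/L)$. Then
\begin{equation}\label{shift}
\PP^*(F^*>V)=\PP_T(F_\theta>V)+O(1/T).
\end{equation}
If $t$ ranges over $[T-1,2T+1]$ instead, the density of $t+u/L$ is $\asymp1/T$ on all of $[T,2T]$.
This gives upper bounds without the term $O(1/T)$.

For $t\in\Sc_j$, Proposition~\ref{P1} gives
\begin{equation}\label{F}
F^*=\Re e^{-\i\theta}P_j(t)-Y\cos\theta+O(m_j),
\end{equation}
where $Y$ has $n\le(1+\e)m_j$ terms. For real $x$ and $0\le b<1$ we have
$\EE_u|u-x|^{-b}\le1/(1-b)$. H\"older's inequality therefore gives
\begin{equation}\label{Y}
\EE_u\,e^{aY}\le\frac{m_j^{an}}{1-an}\ll m_j\qquad\Bigl(0\le a\le\frac{1-2\e}{m_j}\Bigr).
\end{equation}

In the proofs of Theorems~\ref{T1} and~\ref{T2} we take $\e=1/100$ and $k_0=1$, and we write
$k=V/W$ and $k_j=\min(k,0.49/m_j)$. Apply Markov's inequality to $e^{2k_jF^*}$. Average over $u$ by
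\eqref{Y}, and then over $t$ by \eqref{up} with all $z_i=k_je^{-\i\theta}$. This gives
\begin{equation}\label{key}
\PP^*(t\in\Sc_j,\ F^*>V)\ll m_j^{1-0.94m_j}\exp(k_j^2W-2k_jV).
\end{equation}

\subsection{Proof of Theorem~\ref{T1}}
Now $k^3W\le\log W$. Put $\Delta=W^{1/4}$. We have $\Psi(V\pm\Delta)\sim\Psi(V)$ and
$\Psi(V)\gg W^{-1}e^{-V^2/W}$. Call an event \emph{negligible} if its probability is
$O(W^{-2}e^{-V^2/W})$. By \eqref{shift} and Proposition~\ref{P3}, it suffices to show that, outside
a negligible event,
\begin{equation}\label{imp}
U(t)>V+\Delta\ \Longrightarrow\ F^*>V\ \Longrightarrow\ U(t)>V-\Delta .
\end{equation}

\emph{The case $m_{j(t)}\le W^{1/10}$.} Put $Z=F^*-U(t)$. The implications \eqref{imp} hold outside
\[
\mathcal E=\{U+|Z|>V,\ |Z|>\Delta\}.
\]
Let $b=\frac12W^{-1/10}$ and $a=2k+b$. Then $a\le0.98/m_j$ for the $j$ in question, and
\[
\one_{\mathcal E}\le e^{-2kV-b\Delta}\,e^{2kU+a|Z|}.
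\]
On $\Sc_j$, formula \eqref{F} gives $|Z|\le|\Re e^{-\i\theta}(P_j-P_{j_1})|+Y+O(m_j)$. Average over
$u$ by \eqref{Y}. Then apply \eqref{up} twice, once for each sign, with $z_i=ke^{-\i\theta}$ for
$i\ge j_1$ and $z_i=\pm\frac a2e^{-\i\theta}$ for $i<j_1$. For these choices
\[
\Sigma\le k^2W+O(1+a^2\log W)=V^2/W+O(1).
\]
Summing over $j$, we find that this part of $\mathcal E$ has probability $\ll e^{-V^2/W-b\Delta}$.
It is negligible.

\emph{The case $m_{j(t)}>W^{1/10}$.} We show that both $U>V$ and $F^*>V$ are negligible here, which
is enough for \eqref{imp}. If $j\le j_1$, use \eqref{up} with $z_i=ke^{-\i\theta}$ for $i\ge j_1$
and $z_i=0$ otherwise. This gives
\[
\PP_T(t\in\Sc_j,\ U>V)\ll e^{-V^2/W}m_j^{-0.94m_j}.
\]
The sets $\Sc_j$ with $j>j_1$ have total probability $O(e^{-W^2})$, by \eqref{up} with all $z_i=0$.
So $U>V$ is negligible.

For $F^*>V$ we use \eqref{key} and the identity
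\[
k_j^2W-2k_jV=-V^2/W+(k-k_j)^2W .
\]
Suppose that $k_j<k$. Then $m_j=0.49/k_j>0.49/k$, so $\log W\le(3+o(1))\log m_j$. Since
$k_j(k-k_j)^2\le4k^3/27$, we have for large $T$
\[
(k-k_j)^2W\le\frac{4\log W}{27k_j}=\frac{4m_j\log W}{27\cdot0.49}\le0.91\,m_j\log m_j .
\]
The outer inequality is trivial if $k_j=k$. Thus \eqref{key} is $\ll e^{-V^2/W}m_j^{1-0.03m_j}$ in
both cases. The sum over $m_j>W^{1/10}$ is negligible. \qed

\subsection{Proof of Theorem~\ref{T2}}
For \eqref{tail} we may assume that $V$ is large. Let $t$ range over $[T-1,2T+1]$, and sum
\eqref{key} over $j$. The terms with $k_j=k$ contribute $O(e^{-V^2/W})$. For the others,
\[
k_j^2W-2k_jV\le-k_jV=-0.49V/m_j .
\]
Moreover, for every $m\ge1$,
\[
0.49V/m+0.8\,m\log m\ge\tfrac12\sqrt{V\log V}.
\]
This is clear if $m\le V^{1/3}$, and otherwise it follows from the inequality of the arithmetic and
geometric means. Since $\sum_jm_j^{1-0.14m_j}\ll1$, we obtain \eqref{tail}.

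For \eqref{conv}, take $\theta=\pi$, and let $C$ be the implied constant in \eqref{F}. Since
$k\le1$, Markov's inequality and \eqref{up} show that the set of $t$ with
\[
\Re P_{j(t)}(t)+Cm_{j(t)}\ge V
\]
has probability $\ll e^{-V^2/W}\sum_je^{2Cm_j}m_j^{-0.94m_j}\ll e^{-V^2/W}$.

Let $t\in\mathcal M_r$ lie outside this set, and take a zero of multiplicity at least $r$ with
$|x_\gamma|\le1$. With probability at least $\frac12e^{-2V/r}$ in $u$, we have
$|u-x_\gamma|\le e^{-2V/r}$. Then $Y\ge2V$, and so $F^*>V$ by \eqref{F}. Now \eqref{conv} follows
from \eqref{shift}, because $e^{2V/r}/T\ll e^{-V^2/W}$. \qed

\subsection{Proof of Theorem~\ref{T3}}
Put $a=-2k\cos\theta$, so that $ar<1$. Take $k_0=\max(k,1)$, and choose $\e\le1/100$ with
$a(1+\e)<1-6\e$. By \eqref{F}, on $\Sc_j$,
\begin{equation}\label{last}
e^{2kF^*}=|e^{zP_j(t)}|^2e^{aY+O(m_j)},\qquad z=ke^{-\i\theta}.
\end{equation}

For the upper bound let $t$ range over $[T-1,2T+1]$. If $a\le0$, then $e^{aY}\le1$, and we sum
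\eqref{up} over $j$. Suppose that $a>0$ and $t+u/L\in\mathcal G(r,\eta)$. At most $r$ of the numbers
$|u-x_\gamma|$ are $\le\eta$. Hence
\[
e^{aY}\le(m_j/\eta)^{a(1+\e)m_j}\Bigl(1+\sum_{\gamma\in\mathcal Z}|u-x_\gamma|^{-ar}\Bigr).
\]
The last factor has mean $O(m_j)$ in $u$, since $ar<1$. By \eqref{last} and \eqref{up},
\[
\int_{\mathcal G(r,\eta)}e^{2kF_\theta}dt
\ll TL^{k^2}\sum_je^{O(m_j)}m_j^{(a(1+\e)-1+6\e)m_j}\ll TL^{k^2}.
\]

For the lower bound let $t\in\Sc_0\cap[T+1,2T-1]$ and $\eta\le1/(8m_0)$. At most $2m_0$ zeros have
$|x_\gamma|\le2$. So, with probability at least $\frac34$, the point $u$ is at distance more than
$1/(8m_0)$ from every $x_\gamma$. For such $u$ we have $t+u/L\in\mathcal G(r,\eta)$ and $Y\ll1$. The
lower bound follows from \eqref{last} and \eqref{low}.

Finally, take $\e=1/100$. If $t\in[T,2T]$ is not in $\mathcal G(r,\eta)$ and $\eta\le1$, then
$1.01\,m_{j(t)}>r$ by Proposition~\ref{P1}. By \eqref{up} with all $z_i=0$, such $t$ have
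probability
\[
\ll\sum_{m_j>r/1.01}m_j^{-0.94m_j}\ll r^{-9r/10}.
\]
This proves the theorem. \qed

\end{document}
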